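\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Qf}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vpo}{\varpi_{\mathrm{odd}}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

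\title[A mean-square approach]{Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$:\\ a mean-square approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baier recently found asymptotic formulas for the smoothed number of integral solutions of $x_1^2+x_2^2-x_3^2=D$ with $|x_3|\le 2M$. We give a short proof of these formulas, with the same main terms, error terms and ranges. The count is the value at $i$ of an automorphic function, and a Sobolev inequality in a small disc bounds its deviation from the main term by an $L^2$-norm. No point-pair invariant, pre-trace formula or local Weyl law is needed.

For non-square $D$ the norm is estimated by Parseval's identity and the known cubic moment bound. For square $D$ it is estimated by computing an area, so that $L$-functions, the large sieve and regularised periods disappear from this case altogether.
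\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Fix a smooth even function $\Phi:\R\to\C$ which vanishes outside $[-2,2]$. For integers $D\ge1$ and real $0<M\le\sqrt D$, we count the solutions $x\in\Z^3$ of
\begin{equation}\label{eq}
x_1^2+x_2^2-x_3^2=D
\end{equation}
with the weight $\Phi(x_3/M)$. We write $\Rr(D)$ for the weighted number of all solutions, $\Rr_e(D)$ for the part with $x_3\equiv e\bmod 2$, and $N(D)$ for the part with $x_2\equiv x_3\bmod2$. The aim is to evaluate these sums for $M$ as small as possible.

\subsection{Previous work and related problems}
For square-free $D\equiv5\bmod 8$, Friedlander and Iwaniec \cite{FrIw} reached $M\ge D^{1/2-1/1332}$. For $D=n^2$, Baier \cite{B1} reached $M\ge n^{5/6+\varepsilon}$ by elementary means. The results stated below are those of Baier's recent paper \cite{B2}, and we know of no other proof of them. There the weight is written, by Abel inversion, as the integral of a point-pair invariant along a geodesic. The pre-trace formula then gives an exact spectral formula for the count, whose terms are estimated. For squares this requires a separate treatment of divergent integrals, on two groups.

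The problem is a small-scale form of Duke's theorem \cite{Du}. For fundamental discriminants, Young \cite{Yo} treated Heegner points in shrinking sets and Humphries \cite{Hu} closed geodesics. Variances in these problems are studied through Parseval's identity in \cite{Hu,HR}. Square discriminants in growing regions are the subject of \cite{OS,KK}.

\subsection{Main results}
Let $\theta=7/64$ and $\Psi_0=\int_\R\Phi(x/M)\dd x$. The symbols $\mu,\sigma,\tau,\Lambda$ denote the usual arithmetic functions. We write a positive discriminant as $D=f^2D_0$, where $D_0$ is fundamental or $D_0=1$, and put
\[
\chi=\chi_{D_0}=\Big(\frac{D_0}{\cdot}\Big),\qquad \h_{D_0}(f)=\frac1f\sum_{d\mid f}\mu(d)\chi(d)\,\sigma(f/d).
\]
Implied constants may depend on $\Phi$ and on $\varepsilon>0$, whose value need not be the same at each occurrence.

\begin{theorem}[Non-square discriminants]\label{thm:ns}
If $D=f^2D_0$ with $D_0>1$, and $1\le M\le\sqrt D$, then
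\[
N(D)=\frac6\pi L(1,\chi)\,\h_{D_0}(f)\,\Psi_0+O\big(D^\varepsilon f^{1+\theta}D_0^{2/3}M^{-1/2}\big).
\]
\end{theorem}

\begin{corollary}[All solutions]\label{cor:all}
If moreover $f=2^kf'$ and $f'^2D_0\equiv5\bmod8$, then
\[
\Rr(D)=\frac6\pi\big(4-2^{1-k}\big)L(1,\chi)\,\h_{D_0}(f')\,\Psi_0+O\big(D^\varepsilon f^{1+\theta}D_0^{2/3}M^{-1/2}\big).
\]
\end{corollary}

For $D=n^2$ with $2^v\,\|\,n$ we put
\[
\Psi_1=\int_\R\Phi\Big(\frac xM\Big)\log\sqrt{n^2+x^2}\dd x,\qquad \vpo(n)=\sum_{d\mid n,\ 2\nmid d}\frac{\Lambda(d)}d,\qquad \beta(n)=2-\frac{3}{2^{v+1}}.
\]
Let $\beta_e(n)=\beta(n)$ if $e\equiv n\bmod2$, and $\beta_e(n)=0$ otherwise. Let $c_1=\frac\pi3E^*(i)+\frac13\log2$, where $E^*$ is the constant term at $s=1$ of the Eisenstein series (Fact~\ref{F:E}).

\begin{theorem}[Square discriminants]\label{thm:sq}
If $1\le M\le n$ and $e\in\{0,1\}$, then
\[
\Rr_e(n^2)=\frac4\pi\Big[\Psi_1+\big(c_1-\vpo(n)-\beta_e(n)\log2\big)\Psi_0\Big]+O\big(n^{1+\theta+\varepsilon}M^{-1/2}\big).
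\]
\end{theorem}

Since $\Psi_1=\Psi_0\log n+O(M)$ and $\vpo(n)\ll\log\log n$ for $n\ge3$, it follows that
\[
\Rr_e(n^2)=\frac4\pi\Psi_0\log n+O(M\log\log n)\qquad\text{for } n^{71/96+\varepsilon}\le M\le n.
\]
The Ramanujan conjecture would allow $\theta=0$, and $2/3$ in place of $71/96$. These statements are Theorem~1, Corollary~2 and Theorems~3 and~6 of \cite{B2}.

\subsection{The strategy}
Put $\delta=M/\sqrt D$.

\emph{Step 1: an automorphic function.} We have $N(D)=G_D(i)$, where $G_D$ is a sum of smooth ridges of width $\delta$ along the geodesics of discriminant $D$. It arises from $G_{D_0}$ by applying a combination $\Tt_f$ of Hecke operators.

\emph{Step 2: from a point to a mean square.} Let $W$ be $G_{D_0}$ minus its main part. The Laplacian turns a ridge into another ridge, $\delta^{-2}$ times as high. So any bound for $\|W\|$ gives one for $\|\Delta W\|$, and Sobolev's inequality passes from the norm to the value at $i$ at the price of a factor $\delta^{-1}$. The operator $\Tt_f$ costs $f^{1/2+\theta+\varepsilon}$.

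\emph{Step 3: the mean square.} It remains to show that $\|W\|^2\ll D_0^{5/6+\varepsilon}\delta^{1-\varepsilon}$. For $D_0>1$ this follows from Parseval's identity. For $D_0=1$ it says little more than that a strip of width $\delta$ has area about $\delta$.

\subsection{What is new}
The contribution of this paper is the proof, and chiefly Step~2. For Theorem~\ref{thm:ns} it replaces the construction of the kernel, the identification of its Selberg transform, the pre-trace formula and the local Weyl law. We also do without Motohashi's second moment and the moments of $\zeta$. The deep inputs that remain are the Kim--Sarnak bound, the formulas for cycle integrals, and the cubic moment with the accompanying Weyl bound; \cite{B2} quotes these too. Of these, Theorem~\ref{thm:sq} needs only the first. Its proof has no approximate functional equation, large sieve, regularised period or contour shift, and a weight of mean zero takes the place of the theta group. The exact spectral formulas of \cite{B2} are bypassed, and we do not reprove them.

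Several ingredients are borrowed. The function $G_D$ and its Fourier coefficients appear in \cite[\S3]{B2}, in a comparison with theta functions which is not used in the proofs there. The parity argument and the monotonicity argument in Lemma~\ref{lem:coeff} are adapted from \cite[\S4]{B2}. The Hecke relation is classical (cf.\ \cite{Za1} and \cite[Theorem~5]{B2}). Deducing pointwise estimates from $L^2$-bounds for Hecke operators is familiar from \cite{COU}. Our use of H\"older's inequality is Young's \cite[proof of Theorem~2.1]{Yo}. Removing growth in the cusp by an Eisenstein series is a standard device, see \cite{Za2}, and $E^*$ occurs for square discriminants in \cite{KK}.

\subsection{Plan of the paper}
Section~\ref{sec:pre} lists the quoted results, as Facts; everything else is proved. Section~\ref{sec:red} contains Steps~1 and~2. Step~3 is done in Section~\ref{sec:ns} for non-squares and in Section~\ref{sec:sq} for squares.

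\section{Preliminaries}\label{sec:pre}

\subsection{Binary forms and the hyperbolic plane}
Let $\Gamma=\mathrm{PSL}_2(\Z)$, with standard fundamental domain $\Ff\subset\Hh$ of area $\pi/3$. For $z=x+iy$ we use $\dd\mu=y^{-2}\dd x\dd y$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. In the coordinates $r=\log|z|$, $\xi=x/y$, we have
\begin{equation}\label{coord}
\dd\mu=\dd r\dd\xi,\qquad \Delta=\Ll-(1+\xi^2)^{-1}\partial_r^2,\qquad\text{where}\quad \Ll=-\partial_\xi(1+\xi^2)\partial_\xi .
\end{equation}

Let $\Qf(D)$ be the set of all integral forms $q=[A,B,C]$ with $B^2-4AC=D$. Matrices act on forms by substitution, $q\mapsto q\circ g$. For a real form of discriminant $D>0$ put
\[
\xi_q(z)=\frac{A|z|^2+Bx+C}{y\sqrt D}.
\]
Then $\xi_{q\circ g}(z)=\xi_q(gz)$ for $g\in\mathrm{GL}_2^+(\R)$, and $\xi_{[0,1,0]}=\xi$. Every such $q$ equals $[0,1,0]\circ g$ for some $g$. Completing the square shows that for integral $q$,
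\begin{equation}\label{high}
\sqrt D\,|\xi_q(z)|\ge y-\frac D{4y}\qquad\text{if }A\ne0 .
\end{equation}

\subsection{Spectral theory and Hecke operators}
For $\ell\in\{1,2\}$ let $X_\ell=\Gamma_0(\ell)\backslash\Hh$, and let $\|\cdot\|$ be the norm of $L^2(X_\ell,\dd\mu)$. For $(m,\ell)=1$, the Hecke operator
\[
T_mF(z)=\sum_{ad=m}\ \sum_{b\bmod d}F\Big(\frac{az+b}d\Big)
\]
acts on functions on $X_\ell$ and commutes with $\Delta$. We have $T_m1=\sigma(m)$, $T_{mm'}=T_mT_{m'}$ for coprime $m,m'$, and $T_{p^{a+1}}=T_pT_{p^a}-pT_{p^{a-1}}$ \cite[\S8.5]{Iw}.

\begin{fact}[Kim--Sarnak {\cite[Appendix~2]{Kim}}]\label{F:KS}
If $F\in L^2(X_\ell)$ has mean zero and $(m,\ell)=1$, then $\|T_mF\|\le\tau(m)m^{1/2+\theta}\|F\|$.
\end{fact}

This is their bound for cusp forms, inserted into the spectral decomposition. On the continuous spectrum the eigenvalues have modulus at most $\tau(m)m^{1/2}$, and the residual spectrum consists of the constants.

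\begin{fact}[Eisenstein series; {\cite[\S3.4, (8.33)]{Iw}}]\label{F:E}
The Eisenstein series $E(z,s)$ of $\Gamma$ satisfies $\Delta E=s(1-s)E$ and $T_mE=\eta_m(s)E$, where $\eta_m(s)=\sum_{ab=m}a^sb^{1-s}$. Its zeroth Fourier coefficient is $y^s+c(s)y^{1-s}$, and $E$ and $c$ have simple poles at $s=1$ with residue $3/\pi$. The function
\[
E^*(z)=\lim_{s\to1}\Big(E(z,s)-\frac{3/\pi}{s-1}\Big)
\]
satisfies $E^*(z)=y-\frac3\pi\log y+O(1)$ for $y\ge1/4$.
\end{fact}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms on $X_1$, each even or odd under $z\mapsto-\bar z$. Their eigenvalues are $1/4+t_j^2$ with $t_j>1$.

\begin{fact}[Parseval; {\cite[Ch.~7]{Iw}}]\label{F:P}
If $F\in C_c^\infty(X_1)$ has mean value $F_0$, then
\[
\|F-F_0\|^2=\sum_j|\langle F,u_j\rangle|^2+\frac1{4\pi}\int_\R|\langle F,E(\cdot,\tfrac12+it)\rangle|^2\dd t .
\]
\end{fact}

\subsection{\texorpdfstring{$L$}{L}-functions and periods}
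This subsection is needed only in Section~\ref{sec:ns}. Let $D_0>1$. The set $\Qf(D_0)$ splits into finitely many $\Gamma$-classes $[q]$. The stabiliser $\Gamma_q$ is infinite cyclic, and the quotient of the geodesic $\xi_q=0$ by $\Gamma_q$ is a closed geodesic $C_q$. We put $\Tr(u)=\sum_{[q]}\int_{C_q}u\,|\mathrm dz|/y$ and $w_j=1/L(1,\mathrm{sym}^2u_j)>0$.

\begin{fact}[Cycle integrals]\label{F:per}
We have $\Tr(1)=2\sqrt{D_0}\,L(1,\chi)$ (Dirichlet) and
\[
\Tr\big(E(\cdot,s)\big)=D_0^{s/2}\,\frac{\Gamma(s/2)^2}{\Gamma(s)}\,\frac{\zeta(s)L(s,\chi)}{\zeta(2s)}
\]
(Hecke; see \cite{Za1}). For even $u_j$, by \cite[Theorem~4 and (5.17)]{DIT} and \cite{BM},
\[
|\Tr(u_j)|^2=c_0\sqrt{D_0}\,w_j\cosh(\pi t_j)\,\big|\Gamma(\tfrac14+\tfrac{it_j}2)\big|^4L(\tfrac12,u_j)L(\tfrac12,u_j\otimes\chi)
\]
with an absolute constant $c_0>0$.
\end{fact}

\begin{fact}[Cubic moment and Weyl bound]\label{F:L}
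Let $d\in\{1,D_0\}$, $T\ge1$ and $t\in\R$. Then $L(\frac12,u_j\otimes\chi_d)\ge0$ \cite{Gu}, and
\[
\sum_{t_j\le T}w_jL(\tfrac12,u_j\otimes\chi_d)^3\ll(dT^2)^{1+\varepsilon},\qquad L(\tfrac12+it,\chi_d)\ll\big(d(1+|t|)\big)^{1/6+\varepsilon}.
\]
The first bound is obtained by summing over unit intervals in \cite{Iv} for $d=1$, and in \cite[Theorem~4.1, Corollary~4.2]{AW} for $d>1$ (for odd $d$ see \cite{Yo}). For the second see \cite{PY}. Also $\sum_{t_j\le T}w_j\ll T^2$ \cite[Theorem~2]{DI}.
\end{fact}

\section{From solutions to a mean square}\label{sec:red}
From now on $\delta\in(0,1]$ is fixed, and $M=\delta\sqrt D$ varies with $D$. We shall prove all three results, for every $\delta$, with the error term $O(\Ee)$, where
\[
\Ee=f^{1/2+\theta+\varepsilon}D_0^{5/12+\varepsilon}\delta^{-1/2-\varepsilon}.
\]
For $M\ge1$ this is $\ll D^\varepsilon f^{1+\theta}D_0^{2/3}M^{-1/2}$, as required.

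\subsection{The automorphic function and parity}
We say that $\phi$ has \emph{width $\delta$} if it is smooth, even, supported in $[-2\delta,2\delta]$, and $\phi^{(j)}\ll_j\delta^{-j}$ for all $j\ge0$. Implied constants may depend on the constants in this condition. The function $\phi(\xi)=\Phi(\xi/\delta)$ has width $\delta$. Note that
\begin{equation}\label{width}
\text{if $\phi$ has width $\delta$, then so has $\delta^2\Ll\phi$.}
\end{equation}
Let $\kappa(A)=2$ for odd $A$ and $\kappa(A)=-1$ for even $A$, and define
\[
G_D[\phi](z)=\sum_{q\in\Qf(D)}\phi\big(\xi_q(z)\big),\qquad \tilde G_D[\phi](z)=\sum_{q\in\Qf(D)}\kappa(A)\,\phi\big(\xi_q(z)\big).
\]
We omit $[\phi]$ when no confusion can arise. The function $\tilde G_D$ serves only to separate the parities of $x_3$ in Theorem~\ref{thm:sq}.

The sums are locally finite, because $B^2+(A-C)^2=D+(A+C)^2$ bounds $q$ in terms of $\xi_q(i)$, and $\xi_q(gi)=\xi_{q\circ g}(i)$. So $G_D$ is a smooth function on $X_1$. Likewise $\tilde G_D$ is one on $X_2$, since $\Gamma_0(2)$ preserves the parity of $A$. By \eqref{coord},
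\begin{equation}\label{lap}
\Delta G_D[\phi]=G_D[\Ll\phi],\qquad \Delta\tilde G_D[\phi]=\tilde G_D[\Ll\phi].
\end{equation}
The substitution $(x_1,x_2,x_3)=(B,A-C,A+C)$ identifies $\Qf(D)$ with the solutions of \eqref{eq} having $x_2\equiv x_3\bmod2$, and $\xi_q(i)=x_3/\sqrt D$. Hence, for $\phi(\xi)=\Phi(\xi/\delta)$,
\[
N(D)=G_D(i);\qquad\text{we also put}\quad \tilde N(D)=\tilde G_D(i).
\]

\begin{lemma}[Parity]\label{lem:par}
\begin{enumerate}[label=(\alph*)]
\item If $D\equiv1\bmod8$, then $\Rr_0=\frac23(N-2\tilde N)$ and $\Rr_1=\frac23(N+\tilde N)$.
\item If $D\equiv5\bmod8$, then $\Rr_1=0$ and $\Rr_0=2N$.
\item If $4\mid D$, then $\Rr_0(D)=\Rr(D/4)$ and $\Rr_1(D)=2N(D)-2\Rr_0(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a) and (b).} If $x_3$ is even, then exactly one of $x_1,x_2$ is odd. If $x_3$ is odd, then both are, and $D\equiv1\bmod 8$. The symmetry $x_1\leftrightarrow x_2$ gives $N=\frac12\Rr_0+\Rr_1$, and (b) follows. In case (a) the product $AC$ is even, so by the symmetry $A\leftrightarrow C$ the forms with odd $A$ contribute $\frac12\Rr_1$ to $N$. Hence $\tilde N=\frac32\Rr_1-N$. Now solve for $\Rr_0$ and $\Rr_1$.

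\emph{(c).} If $x_3$ is even, then so are $x_1$ and $x_2$, and we divide by $2$. If $x_3$ is odd, then exactly one of $x_1,x_2$ is odd. Hence $N=\Rr_0+\frac12\Rr_1$.
\end{proof}

\subsection{The Hecke relation}
Put $\Tt_f=\sum_{d\mid f}\mu(d)\chi(d)T_{f/d}$, so that $\Tt_f1=f\,\h_{D_0}(f)$.

\begin{lemma}\label{lem:hecke}
We have $G_{f^2D_0}=\Tt_fG_{D_0}$. For odd $f$ also $\tilde G_{f^2D_0}=\Tt_f\tilde G_{D_0}$.
\end{lemma}

\begin{proof}
\emph{One prime.} We claim that for every discriminant $D>0$ and prime $p$,
\begin{equation}\label{Tp}
T_pG_D=G_{p^2D}+\chi_D(p)G_D+p\,G_{D/p^2},
\end{equation}
where the last term is absent unless $D/p^2$ is a discriminant. The left side is the sum of $\phi(\xi_{q\circ g})$ over $q\in\Qf(D)$ and the matrices $g=\mat p001$ and $g=\mat1b0p$, $0\le b<p$. A form $q'\in\Qf(p^2D)$ occurs once for each $g$ such that $q'\circ g^{-1}$ is integral. One outer coefficient of $q'\circ g^{-1}$ is an integer, and the other is $q'(\mathbf v)/p^2$, where $\mathbf v=(1,0)$ or $(-b,1)$ respectively. If both are integers, so is the middle one, being rational with integral square. Thus the multiplicity $\nu$ of $q'$ is the number of these $\mathbf v$ with $p^2\mid q'(\mathbf v)$. They represent the points of $\mathbb P^1(\mathbb F_p)$.

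If $q'=pq$ with $q$ integral, then $\nu$ is the number of zeros of $q$ on $\mathbb P^1(\mathbb F_p)$. This is $1+\chi_D(p)$ if $p\nmid q$. If $p\mid q$ it is $1+p$, and $\chi_D(p)=0$.

If $p\nmid q'$, then $q'$ is degenerate and non-zero modulo $p$, so it has exactly one zero $\mathbf v$. In a basis of $\Z^2$ ending with $\mathbf v$ we have $q'=[A,B,C]$ with $C=q'(\mathbf v)$, $p\mid C$, $p\mid B$, $p\nmid A$ and $4AC=p^2((B/p)^2-D)$. This gives $p^2\mid C$; for $p=2$ note that $(B/2)^2-D\not\equiv2\bmod4$. So $\nu=1$. As $\xi_{pq}=\xi_q$, we have proved \eqref{Tp}. For odd $p$, the first coefficients of $q$, $q\circ g$ and $pq$ have the same parity, so \eqref{Tp} holds for $\tilde G$ too.

\emph{Induction.} Let $D_1=f_1^2D_0$ with $p\nmid f_1$. Then $\chi_{D_1}(p)=\chi(p)$, and $D_1/p^2$ is not a discriminant. By \eqref{Tp} and the recursion for $T_{p^a}$, we get $G_{p^{2a}D_1}=(T_{p^a}-\chi(p)T_{p^{a-1}})G_{D_1}$ for $a\ge1$, and likewise for $\tilde G$. Multiplicativity completes the proof.
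\end{proof}

\subsection{From the mean square to the point \texorpdfstring{$i$}{i}}

\begin{lemma}[Sobolev inequality]\label{lem:sob}
For smooth $F$ on $X_\ell$ we have $|F(i)|\ll\delta^{-1}\|F\|+\delta\|\Delta F\|$.
\end{lemma}

\begin{proof}
Let $k(w)$ be the product of $\frac1{2\pi}\log|w|$ with a fixed smooth cut-off which equals $1$ near $0$ and is supported in $|w|\le1/2$. The Euclidean Laplacian $\nabla^2k$ is the Dirac mass at $0$ plus a smooth function $k_1$. So $u(0)=\int k\,\nabla^2u-\int k_1u$ for smooth $u$, where $k,k_1\in L^2(\C)$. Take $u(w)=F(i+\delta w)$ and apply Cauchy--Schwarz. On the disc $|z-i|\le1/2$ we have $y\asymp1$, and the map to $X_\ell$ has bounded multiplicity. Hence on $|w|\le1/2$ the norms of $u$ and $\nabla^2u$ are $\ll\delta^{-1}\|F\|$ and $\ll\delta\|\Delta F\|$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $(f,\ell)=1$. Suppose that $W[\phi]$ is a smooth function on $X_\ell$, depending linearly on $\phi$, such that for all $\phi$ of width $\delta$:
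\begin{enumerate}[label=(\roman*)]
\item $W[\phi]$ has mean zero;
\item $\Delta W[\phi]=W[\Ll\phi]$;
\item $\|W[\phi]\|^2\ll D_0^{5/6+\varepsilon}\delta^{1-\varepsilon}$.
\end{enumerate}
Then $(\Tt_fW[\phi])(i)\ll\Ee$ for all such $\phi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sob}, (ii), (i) and Fact~\ref{F:KS},
\[
(\Tt_fW[\phi])(i)\ll\delta^{-1}f^{1/2+\theta+\varepsilon}\big(\|W[\phi]\|+\|W[\delta^2\Ll\phi]\|\big).
\]
By \eqref{width}, the bound (iii) applies to both norms.
\end{proof}

\section{Non-square discriminants}\label{sec:ns}
Let $D_0>1$ and $G=G_{D_0}[\phi]$, where $\phi$ has width $\delta$. No form in $\Qf(D_0)$ has $A=0$, so $G$ has compact support on $X_1$ by \eqref{high}.

\subsection{The mean square}

\begin{lemma}\label{lem:coeff}
The mean value of $G$ is $\frac3\pi\Tr(1)\int\phi$. If $u$ is a function on $X_1$ with $\Delta u=\lambda u$ and $\lambda>0$, then
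\[
\int_{X_1}G\,u\dd\mu\ll\frac{\delta\,|\Tr(u)|}{1+\delta^2\lambda}.
\]
\end{lemma}

\begin{proof}
\emph{Unfolding.} The class of $q=[0,1,0]\circ g$ contributes $\int_{\Gamma_q\backslash\Hh}\phi(\xi_q)u\dd\mu$. We use the coordinates $(r,\xi)$ of $gz$, in which $\Gamma_q$ acts by translations in $r$. Let $P(\xi)$ be the integral of $u$ over one period in $r$, summed over the classes. By \eqref{coord},
\[
\int_{X_1}G\,u\dd\mu=\int_\R\phi P\dd\xi,\qquad P(0)=\Tr(u),\qquad \Ll P=\lambda P .
\]
For $u=1$ the function $P$ is constant, which gives the mean value.

\emph{The bound.} As $\phi$ is even, we may replace $P$ by its even part, so that $P'(0)=0$. The derivative of $\lambda|P|^2+(1+\xi^2)|P'|^2$ is $-2\xi|P'|^2$, whence $|P(\xi)|\le|P(0)|$. Finally,
\[
(1+\delta^2\lambda)\int\phi P=\int(\phi+\delta^2\Ll\phi)P\ll\delta\,|P(0)| .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ns}
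The function $W[\phi]=G_{D_0}[\phi]-\frac3\pi\Tr(1)\int\phi$ satisfies (i)--(iii).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:coeff} gives (i), and (ii) follows from \eqref{lap} and $\int\Ll\phi=0$. For (iii) we use Fact~\ref{F:P}. The substitution $B\mapsto-B$ shows that $G(-\bar z)=G(z)$, so only even $u_j$ contribute.

\emph{Cuspidal part.} By Fact~\ref{F:per}, Stirling's formula, H\"older's inequality with exponents $3,3,3$ and Fact~\ref{F:L}, we have for $T\ge1$
\begin{align*}
\sum_{\substack{T<t_j\le2T\\ u_j\ \mathrm{even}}}|\Tr(u_j)|^2&\ll\frac{\sqrt{D_0}}T\sum_{t_j\le2T}w_jL(\tfrac12,u_j)L(\tfrac12,u_j\otimes\chi)\\
&\ll\frac{\sqrt{D_0}}T\,(T^2)^{1/3}(T^2)^{1/3+\varepsilon}(D_0T^2)^{1/3+\varepsilon}\ll D_0^{5/6+\varepsilon}T^{1+\varepsilon}.
\end{align*}

\emph{Eisenstein part.} The same two Facts and $1/\zeta(1+2it)\ll\log(2+|t|)$ give
\[
\big|\Tr\big(E(\cdot,\tfrac12+it)\big)\big|^2\ll D_0^{5/6+\varepsilon}(1+|t|)^{-1/3+\varepsilon}\ll D_0^{5/6+\varepsilon}.
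\]

\emph{Conclusion.} By Lemma~\ref{lem:coeff},
\[
\|W\|^2\ll D_0^{5/6+\varepsilon}\delta^2\bigg(\sum_{T=1,2,4,\dots}\frac{T^{1+\varepsilon}}{(1+\delta^2T^2)^2}+\int_\R\frac{\dd t}{(1+\delta^2t^2)^2}\bigg)\ll D_0^{5/6+\varepsilon}\delta^{1-\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ns}}
Take $\phi(\xi)=\Phi(\xi/\delta)$, so that $\int\phi=\Psi_0/\sqrt D$. By Lemma~\ref{lem:hecke} and Propositions~\ref{prop:key} and~\ref{prop:ns},
\[
N(D)=(\Tt_fG_{D_0})(i)=f\,\h_{D_0}(f)\cdot\frac3\pi\Tr(1)\frac{\Psi_0}{\sqrt D}+O(\Ee).
\]
It remains to insert $\Tr(1)=2\sqrt{D_0}\,L(1,\chi)$.\qed

\subsection{Proof of Corollary~\ref{cor:all}}
By Lemma~\ref{lem:par}, $\Rr(D)=2N(D)$ for $k=0$, and $\Rr(D)=2N(D)-\Rr(D/4)$ for $k\ge1$. Since $\chi(2)=-1$, we have $\h_{D_0}(f)=(3-2^{1-k})\h_{D_0}(f')$. Passing from $D$ to $D/4$ halves $\Psi_0$. So the main term is $\frac6\pi r_kL(1,\chi)\h_{D_0}(f')\Psi_0$, where $r_0=2$ and $r_k=2(3-2^{1-k})-\frac12r_{k-1}$. This gives $r_k=4-2^{1-k}$. As $\delta$ is fixed, the error terms form a geometric progression with sum $O(\Ee)$.\qed

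\section{Square discriminants}\label{sec:sq}
Now $D_0=1$, $f=n$ and $\Tt_n1=n$. The function $G_1$ grows like $y$ in the cusp, so its main part will be a multiple of $E^*$ plus a constant. For $\phi$ of width $\delta$ put
\[
I[\phi]=\int_\R\phi\dd\xi,\qquad J[\phi]=\int_\R\phi(\xi)\log(1+\xi^2)\dd\xi .
\]
Both are $O(\delta)$. Expanding the eigenvalue equations of Fact~\ref{F:E} at $s=1$, we find
\begin{equation}\label{Estar}
\Delta E^*=-\frac3\pi,\qquad T_mE^*=\sigma(m)E^*+\frac3\pi\eta_m'(1).
\end{equation}

\subsection{The mean square}
Let $\Ff_Y$ be the part of $\Ff$ with $y\le Y$.

\begin{lemma}[Two integrals]\label{lem:area}
Let $Y\ge3$, and let $\psi$ be continuous with support in $[-2,2]$. Then
\[
\int_{\Ff_Y}G_1[\psi]\dd\mu=2I[\psi]\log Y+J[\psi],\qquad \int_{\Ff_Y}E^*\dd\mu=\log Y+O\Big(\frac{\log Y}Y\Big).
\]
\end{lemma}

\begin{proof}
\emph{The first integral.} Factoring into linear forms shows that each $q\in\Qf(1)$ is $[0,1,0]\circ\gamma$ for a unique $\gamma\in\Gamma$. So the integral unfolds to $\iint\psi(\xi)\dd r\dd\xi$, taken over those $z$ with $\Im\gamma z\le Y$ for all $\gamma\in\Gamma$. Let $(c,d)$ be the bottom row of $\gamma$. We have $|cz+d|\ge|c|y$ and $|cz+d|\ge|d|y/|z|$. Hence $\Im\gamma z\le|z|/y\le\sqrt5$ if $cd\ne0$ and $|\xi|\le2$. The remaining conditions are $y\le Y$ and $y/|z|^2\le Y$, that is, $|r|\le\log Y+\frac12\log(1+\xi^2)$.

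\emph{The second integral.} Green's formula gives $\int_{\Ff_Y}E(z,s)\dd\mu=Y^{s-1}/(s-1)-c(s)Y^{-s}/s$. Subtract $\frac{3/\pi}{s-1}$ times the area $\frac\pi3-\frac1Y$ of $\Ff_Y$, and let $s\to1$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $\omega(q)$ be a fixed function of $q\bmod2$, and let $\omega_0$ be the average of its values at $[0,1,0]$ and $[0,1,1]$. Then
\[
V(z)=\sum_{q\in\Qf(1)}\omega(q)\phi\big(\xi_q(z)\big)-2\omega_0I[\phi]\,y\qquad\text{satisfies}\qquad\int_\Ff|V|^2\dd\mu\ll\delta\log\frac3\delta .
\]
\end{lemma}

\begin{proof}
\emph{$V$ is bounded on $\Ff$.} On the compact set $\Ff_3$ only boundedly many forms contribute. For $y\ge3$ only the forms $[0,\pm1,C]$ contribute, by \eqref{high}. For each sign and each parity of $C$, the Riemann sum $\sum_C\phi((C\pm x)/y)$ equals $\frac12I[\phi]y+O(\int|\phi'|)$, and $\int|\phi'|\ll1$.

\emph{Conclusion.} It follows that $|V|^2\ll|V|\ll G_1[\,|\phi|\,]+\delta y$. With $Y=3/\delta$, Lemma~\ref{lem:area} shows that $\Ff_Y$ contributes $O(\delta\log Y)$. The rest of $\Ff$ has area $\delta/3$.
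\end{proof}

\begin{proposition}\label{prop:sq}
Let $U(z)=E^*(z)-E^*(2z)+\frac1\pi\log2$. Then (i)--(iii) hold for
\[
W[\phi]=G_1[\phi]-2I[\phi]E^*-\frac3\pi J[\phi]\quad\text{on }X_1,\qquad \tilde W[\phi]=\tilde G_1[\phi]-2I[\phi]U\quad\text{on }X_2 .
\]
Moreover $U(i)=-\frac1{2\pi}\log2$.
\end{proposition}

\begin{proof}
\emph{The function $W$.} On $\Ff$ we have $W=V+O(\delta\log2y)$ with $\omega=1$, which gives (iii). Letting $Y\to\infty$ in Lemma~\ref{lem:area} gives (i). Since $\Ll\log(1+\xi^2)=-2$, we have $J[\Ll\phi]=-2I[\phi]$. Together with $I[\Ll\phi]=0$, \eqref{lap} and \eqref{Estar}, this gives (ii).

\emph{The function $\tilde W$.} Here (ii) holds because $\Delta U=0$. A fundamental domain for $X_2$ consists of the images of $\Ff$ under the three maps $\gamma z=z$, $-1/z$, $-1/(z+1)$. We have $\tilde G_1(\gamma z)=\sum_q\omega(q)\phi(\xi_q(z))$ and $U(\gamma z)=E^*(z)-E^*(z')+\frac1\pi\log2$, with the following data:
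\[
\begin{array}{c|ccc}
\gamma z& z&-1/z&-1/(z+1)\\ \hline
\omega(q)&\kappa(A)&\kappa(C)&\kappa(A-B+C)\\
\omega_0&-1&1/2&1/2\\
z'&2z&z/2&(z+1)/2
\end{array}
\]
In each case $U(\gamma z)=\omega_0y+O(1)$ on $\Ff$, so $\tilde W(\gamma z)=V(z)+O(\delta)$. This gives (iii).

For $q\in\Qf(1)$, exactly one of $A$, $C$, $A-B+C$ is odd. Hence $\sum_\gamma\tilde G_1(\gamma z)=0$. By \eqref{Estar} and $\eta_2'(1)=\log2$, also
\[
\sum_\gamma U(\gamma z)=3E^*(z)-T_2E^*(z)+\frac3\pi\log2=0 .
\]
This proves (i). At $z=i$ the last identity reads $2U(i)+\frac1\pi\log2=0$, because $(i+1)/2$ is $\Gamma$-equivalent to $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sq}}
Take $\phi(\xi)=\Phi(\xi/\delta)$, so that $nI[\phi]=\Psi_0$ and $nJ[\phi]=2(\Psi_1-\Psi_0\log n)$. We abbreviate
\[
\Mm(n)=\frac4\pi\big[\Psi_1+(c_1-\vpo(n))\Psi_0\big],\qquad \Kk(n)=\frac{4\log2}\pi\Psi_0 .
\]
The claim is that $\Rr_e(n^2)=\Mm(n)-\beta_e(n)\Kk(n)+O(\Ee)$.

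\emph{The counts $N$ and $\tilde N$.} From $\eta_m'(1)=\sum_{ab=m}a\log(a/b)$ and $\mu*\log=\Lambda$ we get
\[
\sum_{d\mid n}\mu(d)\eta'_{n/d}(1)=n\big(\log n-\varpi(n)\big),\qquad \varpi(n)=\sum_{d\mid n}\frac{\Lambda(d)}d=\vpo(n)+(1-2^{-v})\log2 .
\]
By \eqref{Estar}, therefore, $\Tt_nE^*=nE^*+\frac3\pi n(\log n-\varpi(n))$. For odd $m$ the operator $T_m$ commutes with $z\mapsto2z$, so $\Tt_nU=nU$ for odd $n$. Lemma~\ref{lem:hecke} and Propositions~\ref{prop:key} and~\ref{prop:sq} now give
\begin{align*}
N(n^2)&=\frac6\pi\Big[\Psi_1+\Big(\frac\pi3E^*(i)-\varpi(n)\Big)\Psi_0\Big]+O(\Ee)=\tfrac32\Mm(n)-\beta(n)\Kk(n)+O(\Ee),\\
\tilde N(n^2)&=2U(i)\Psi_0+O(\Ee)=-\tfrac14\Kk(n)+O(\Ee)\qquad(n\text{ odd}).
\end{align*}

\emph{Odd $n$.} Here $\beta(n)=\frac12$, and the claim follows from Lemma~\ref{lem:par}(a).

\emph{Even $n$.} We use Lemma~\ref{lem:par}(c) and induction on $v$. With $\delta$ fixed,
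\[
2\Mm(n/2)=\Mm(n)-\Kk(n),\qquad 2\Kk(n/2)=\Kk(n),\qquad 1+\tfrac12\beta(n/2)=\beta(n).
\]
So $\Rr_0(n^2)=\Rr(n^2/4)$ has the main term $2\Mm(n/2)-\beta(n/2)\Kk(n/2)=\Mm(n)-\beta(n)\Kk(n)$. Then $\Rr_1(n^2)=2N(n^2)-2\Rr_0(n^2)$ has the main term $\Mm(n)$. Since $\Rr(n^2)=2N(n^2)-\Rr(n^2/4)$, the error terms again form a geometric progression with sum $O(\Ee)$.\qed

\begin{thebibliography}{FrIw}
\bibitem[AW]{AW} N.~Andersen and H.~Wu, \emph{Hybrid subconvexity and the partition function}, arXiv:2204.14196.
\bibitem[B1]{B1} S.~Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$, revisited}, arXiv:2211.00412.
\bibitem[B2]{B2} S.~Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$: a spectral approach}, arXiv:2610.15706.
\bibitem[BM]{BM} E.~M.~Baruch and Z.~Mao, \emph{A generalized Kohnen--Zagier formula for Maass forms}, J. London Math. Soc. 82 (2010), 1--16.
\bibitem[COU]{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.
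\bibitem[DI]{DI} J.-M.~Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.
\bibitem[Du]{Du} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.
\bibitem[DIT]{DIT} W.~Duke, \"O.~Imamo\={g}lu and \'A.~T\'oth, \emph{Geometric invariants for real quadratic fields}, Ann. of Math. 184 (2016), 949--990.
\bibitem[FrIw]{FrIw} J.~B.~Friedlander and H.~Iwaniec, \emph{Small representations by indefinite ternary quadratic forms}, in: Number Theory and Related Fields, Springer, 2013, 157--164.
\bibitem[Gu]{Gu} J.~Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. 83 (1996), 157--190.
\bibitem[Hu]{Hu} P.~Humphries, \emph{Equidistribution in shrinking sets and $L^4$-norm bounds for automorphic forms}, Math. Ann. 371 (2018), 1497--1543.
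\bibitem[HR]{HR} P.~Humphries and M.~Radziwi\l\l, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, arXiv:1910.01360.
\bibitem[Iv]{Iv} A.~Ivi\'c, \emph{On sums of Hecke series in short intervals}, J. Th\'eor. Nombres Bordeaux 13 (2001), 453--468.
\bibitem[Iw]{Iw} H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem[KK]{KK} D.~Kelmer and A.~Kontorovich, \emph{Effective equidistribution of shears and applications}, arXiv:1506.05534.
\bibitem[Kim]{Kim} H.~H.~Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix~2 by H.~H.~Kim and P.~Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.
\bibitem[OS]{OS} H.~Oh and N.~Shah, \emph{Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids}, arXiv:1104.4988.
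\bibitem[PY]{PY} I.~Petrow and M.~P.~Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023), 1879--1960.
\bibitem[Yo]{Yo} M.~P.~Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017), 1545--1576.
\bibitem[Za1]{Za1} D.~Zagier, \emph{Eisenstein series and the Riemann zeta-function}, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981, 275--301.
\bibitem[Za2]{Za2} D.~Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 415--437.
\end{thebibliography}
\end{document}
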